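\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\dw{d_{\mathrm W}}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Concentration for Markov chains]
{Concentration of measure for Markov chains by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chains, concentration of measure, Wasserstein distance}
\subjclass[2020]{60E15, 60J10}

\begin{abstract}
We give a short proof of Luczak's concentration inequality for Lipschitz
functions of a Markov chain, including its localised form. The proof
consists of two identities and one application of the Cauchy--Schwarz
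inequality. It uses no martingale inequality, and neither Hoeffding's lemma
nor Pinsker's inequality. The same two identities give the companion
Bernstein-type bound, with a better constant. We also correct an index in the
original statement, which is false as printed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Many Markov chains in computer science and statistical mechanics move by small
steps and soon forget small changes in their initial state. Lipschitz
functions of such chains stay close to their means. Luczak~\cite{l08} made
this precise. The main result there, Theorem~4.1, is a normal concentration
inequality at time $t$, in terms of the Wasserstein distances between copies
of the chain started at adjacent states. These distances need only be
controlled on a set of good states, which is essential for the application to
the supermarket model. A companion result, Theorem~4.5 in~\cite{l08}, is of
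Bernstein type, and was extended by Barbour, Brightwell and
Luczak~\cite{bbl}. Related inequalities are due to Ollivier~\cite{o09} and
Paulin~\cite{p14}.

The proofs in~\cite{l08,bbl} rest on martingale inequalities of
McDiarmid~\cite{m98}. The shortest earlier argument known to us is that of
Djellout, Guillin and Wu~\cite[Proposition~2.10]{dgw}, which is also the first
of two proofs given by Eldan, Lee and Lehec~\cite{ell}. It is written for
contracting chains, but adapts to the present setting. It takes as given a
Gaussian bound on the exponential moments of a single step, which here would
be Hoeffding's lemma~\cite{h63}. One iterates that bound, killing the chain
when it leaves the good set, and then applies Markov's inequality and optimises
a parameter. The second proof in~\cite{ell} follows Marton~\cite{m96}, and
combines a coupling with the chain rule for relative entropy. Its one-step
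input is Pinsker's inequality, the dual form of Hoeffding's lemma.

The aim of this note is to show that no one-step inequality is needed. We
follow the conditional probability of the deviation event as the path is
revealed. Its increments satisfy one identity involving the size of the
deviation, and another involving the probability of the event. The
Cauchy--Schwarz inequality compares the two, and this is the whole proof. No
stopping or killing is required, since the conditional probability is already
zero once the chain has left the good set.

The ideas behind the argument have a history. Deriving concentration from the
entropy of a conditioned measure is Marton's method~\cite{m96}. The
telescoping entropy of a non-negative martingale is used by
Neyman~\cite[Section~4.1]{n13}, together with Pinsker's inequality at each
step, to bound the variation of the martingale. Taylor's formula for $x\log x$
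followed by a weighted Cauchy--Schwarz inequality is a known way to prove
inequalities of Pinsker type; see Bolley and Villani~\cite{bv05}. What we add
is to apply Taylor's theorem just once, to the whole telescoping sum. The
unknown intermediate point then drops out of the calculation, and nothing is
left to estimate. We have not found this arrangement in the literature.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:examples} explains why
an index in~\cite{l08} has to be changed, and Section~\ref{sec:conc} contains
the results and their proofs.

\section{Notation and definitions}\label{sec:not}

We work in the setting of~\cite{l08}. Let $(X_t)_{t\ge0}$ be a discrete-time
Markov chain with discrete state space $S$ and transition matrix $P$, where
$P(x,y)>0$ exactly when $P(y,x)>0$. Call distinct states $x,y$ \emph{adjacent}
if $P(x,y)>0$. The resulting graph is assumed connected and locally finite, and
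$d$ denotes its graph distance. For $S_0\subseteq S$, write $S_0^0$ for the set
of states in $S_0$ all of whose neighbours lie in $S_0$.

A function $f:S\to\R$ is \emph{1-Lipschitz} if $|f(x)-f(y)|\le d(x,y)$ for all
$x,y$. The \emph{Wasserstein distance} between probability measures $\mu,\nu$
with finite first moments is
\[
 \dw(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|: f\text{ is 1-Lipschitz}\}.
\]
Put $(P^if)(x)=\sum_yP^i(x,y)f(y)$. By definition, every 1-Lipschitz $f$
satisfies
\begin{equation}\label{eq:dual}
 |(P^if)(x)-(P^if)(y)|\le\dw(\delta_xP^i,\delta_yP^i).
\end{equation}

Throughout, $\P$ and $\E$ refer to the chain started at a fixed state $x_0$ and
run up to a fixed time $t\ge1$. The sample space is the set of paths of
positive probability. It is finite, so all expectations along the chain are
finite sums. We let $\cF_j=\sigma(X_0,\dots,X_j)$, and set $0\log0=0$.

\section{Examples}\label{sec:examples}

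Suppose that $\dw(\delta_xP^i,\delta_yP^i)\le\alpha_i$ for all adjacent $x,y$.
Theorem~4.1 of~\cite{l08} asserts that a 1-Lipschitz function of $X_t$ deviates
from its mean by at least $u$ with probability at most $2e^{-u^2/(2v)}$, where
$v$ is printed as $\sum_{i=1}^t\alpha_i^2$. Two examples identify the right
form of this bound.

\subsection{A two-state chain}
Let $S=\{0,1\}$, let $P(x,y)=1/2$ for all $x,y$, and let $f(x)=x$. For $i\ge1$
the measures $\delta_0P^i$ and $\delta_1P^i$ coincide, so we may take
$\alpha_i=4^{-i}$. With $u=1/2$ the printed bound is at most $2e^{-15/8}<1$.
However, $|f(X_t)-\E f(X_t)|=1/2$ with probability one.

The printed statement is therefore false. The cause is a slip in the
summation. The proof in~\cite{l08} bounds the range of the $j$th martingale
increment by $2\alpha_{t-j}$ for $j=1,\dots,t$, so what it establishes is the
inequality with
\begin{equation}\label{eq:v}
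 v=v_t=\sum_{i=0}^{t-1}\alpha_i^2 .
\end{equation}
Here one may always take $\alpha_0=1$. This is the range of summation later
used in~\cite{bbl}, and it is the version we prove. It implies the printed
version whenever $\alpha_t\ge1$.

\subsection{Simple random walk}
For simple random walk on $\Z$ we may take $\alpha_i=1$ for all $i$, so that
$v_t=t$. The central limit theorem, applied to $f(x)=x$, shows that the
denominator $2v_t$ in the exponent cannot be replaced by $cv_t$ for any $c<2$.

\section{Concentration from two identities}\label{sec:conc}

We begin with Theorem~4.1 of~\cite{l08}, indexed as in~\eqref{eq:v}. The event
$A_t$ below is slightly larger than the one in~\cite{l08}, as it places no
condition on $X_t$.

\begin{theorem}\label{thm:main}
Let $f$ be 1-Lipschitz, let $u>0$, let $\alpha_0,\dots,\alpha_{t-1}$ be
positive, and put $v=\sum_{i=0}^{t-1}\alpha_i^2$.

\textup{(i)} If $\dw(\delta_xP^i,\delta_yP^i)\le\alpha_i$ for $0\le i<t$ and
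all adjacent $x,y\in S$, then
\[
 \P\bigl(|f(X_t)-\E f(X_t)|\ge u\bigr)\le2e^{-u^2/(2v)}.
\]

\textup{(ii)} Let $S_0\subseteq S$, and let
$A_t=\{X_j\in S_0^0\text{ for }0\le j<t\}$. If
$\dw(\delta_xP^i,\delta_yP^i)\le\alpha_i$ for $0\le i<t$ and all adjacent
$x,y\in S_0$, then
\[
 \P\bigl(\{|f(X_t)-\E f(X_t)|\ge u\}\cap A_t\bigr)\le2e^{-u^2/(2v)}.
\]
\end{theorem}

As in~\cite{l08}, the bound passes to any measure close to the law of $X_t$,
and so to equilibrium.

\begin{corollary}\label{cor:equil}
In the setting of Theorem~\ref{thm:main}\textup{(ii)}, let $\pi$ be a
probability measure on $S$ with finite first moment, and let
$\eps_t=\dw(\delta_{x_0}P^t,\pi)$. Then
\[
 \pi\bigl(|f-\pi(f)|\ge u+\eps_t\bigr)\le2e^{-u^2/(2v)}+\P(A_t^c)+\eps_t .
\]
If the hypothesis of Theorem~\ref{thm:main}\textup{(i)} holds for all $i\ge0$,
with $v_\infty=\sum_{i\ge0}\alpha_i^2<\infty$, and if $\eps_t\to0$, then
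$\pi(|f-\pi(f)|\ge u)\le2e^{-u^2/(2v_\infty)}$.
\end{corollary}

\begin{proof}
Both $f$ and the indicator of any set of states are 1-Lipschitz. Replacing
$\pi$ by the law of $X_t$ thus changes the mean of $f$, and the probability of
any set, by at most $\eps_t$. This gives the first claim. For the second, take
$S_0=S$, replace $u$ by $u-\eps_t$, and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is the case $S_0=S$ of part~(ii). Let
\[
 B=\{f(X_t)-\E f(X_t)\ge u\}\cap A_t,\qquad p=\P(B),\qquad H_j=\P(B\mid\cF_j),
\]
so that $H_0=p$ and $H_t=\one_B$. Since $-f$ is also 1-Lipschitz, it suffices
to show that $p\le e^{-u^2/(2v)}$, and we may assume $p>0$. For $1\le j\le t$
and $0\le\theta\le1$, put
\begin{gather*}
 D_j=H_j-H_{j-1},\qquad W_j=H_{j-1}+\theta D_j,\\
 \Delta_j=(P^{t-j}f)(X_j)-(P^{t-j}f)(X_{j-1}).
\end{gather*}
Then $\E(D_j\mid\cF_{j-1})=0$, and $\E W_j=p$ for every $\theta$.

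Paths with $H_{j-1}=0$ have $D_j=W_j=0$, and we omit them from the $j$th term
of each sum below. On the remaining paths $W_j>0$ for $\theta<1$, and
$X_{j-1}\in S_0^0$ because $B\subseteq A_t$. So $X_{j-1}$ and $X_j$ are equal
or adjacent states of $S_0$, and~\eqref{eq:dual} gives
$|\Delta_j|\le\alpha_{t-j}$.

\emph{The deviation.} We have $\sum_jD_j=\one_B-p$. Also
$\E(f(X_t)\mid\cF_j)=(P^{t-j}f)(X_j)$, and $D_j$ is orthogonal to every
function of $X_{j-1}$. Hence
\begin{equation}\label{eq:dev}
 \sum_{j=1}^t\E[D_j\Delta_j]=\sum_{j=1}^t\E[D_jf(X_t)]
 =\E\bigl[\one_B\,(f(X_t)-\E f(X_t))\bigr]\ge pu .
\end{equation}

\emph{The probability.} The function $F(\theta)=\sum_j\E[W_j\log W_j]$ is
continuous on $[0,1]$ and smooth on $[0,1)$. The difference $F(1)-F(0)$
telescopes to $p\log(1/p)$, and $F'(0)=\sum_j\E[D_j(1+\log H_{j-1})]=0$. By
Taylor's theorem, there is a $\theta\in(0,1)$ for which
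\begin{equation}\label{eq:prob}
 \sum_{j=1}^t\E[D_j^2/W_j]=F''(\theta)=2p\log(1/p).
\end{equation}

For this $\theta$, the Cauchy--Schwarz inequality gives
\[
 (pu)^2\le\Bigl(\sum_{j=1}^t\E[D_j^2/W_j]\Bigr)
          \Bigl(\sum_{j=1}^t\E[W_j\Delta_j^2]\Bigr)
 \le2p\log(1/p)\cdot pv .
\]
Thus $\log(1/p)\ge u^2/(2v)$.
\end{proof}

The best known special case is that of a contracting chain, for which
$\dw(\delta_xP,\delta_yP)\le\alpha$ for all adjacent $x,y$, with $0<\alpha<1$.
Then $\alpha^{-1}P$ maps 1-Lipschitz functions to 1-Lipschitz functions, so we
may take $\alpha_i=\alpha^i$. We obtain
\[
 \P\bigl(|f(X_t)-\E f(X_t)|\ge u\bigr)\le2e^{-(1-\alpha^2)u^2/2}
\]
for all $t$, which is the corrected form of the time-$t$ bound
in~\cite[Corollary~4.4]{l08}.

\medskip

The proof of Theorem~\ref{thm:main} is complete, but its two identities also
yield the Bernstein-type bound. Following~\cite{bbl}, we state the hypotheses
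for a single function $f$.

\begin{theorem}\label{thm:bern}
Let $f:S\to\R$, let $T\subseteq S$, and let $b,\alpha_0,\dots,\alpha_{t-1}$ be
positive. Suppose that, for all $x\in T$ and $0\le i<t$,
\begin{gather*}
 \sum_yP(x,y)\bigl((P^if)(y)-(P^if)(x)\bigr)^2\le\alpha_i^2,\\
 |(P^if)(y)-(P^if)(x)|\le b\quad\text{whenever }P(x,y)>0 .
\end{gather*}
Put $v=\sum_{i=0}^{t-1}\alpha_i^2$ and $A_t=\{X_j\in T\text{ for }0\le j<t\}$.
Then, for all $u>0$,
\[
 \P\bigl(\{|f(X_t)-\E f(X_t)|\ge u\}\cap A_t\bigr)
 \le2\exp\Bigl(-\frac{u^2}{2v+2bu/3}\Bigr).
\]
\end{theorem}

By~\eqref{eq:dual}, taking $T=S_0^0$ gives Theorem~4.5 of~\cite{l08}, with its
indices again running from $0$ to $t-1$. The denominator there is $4v+2bu/3$.
In~\cite[Theorem~2.1]{bbl}, where local finiteness is not assumed, it is
$2v+4bu/3$.

\begin{proof}
The hypotheses are unchanged on replacing $f$ by $-f$, so again we treat the
upper tail. Keep the notation of the previous proof. Neither~\eqref{eq:dev}
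nor the properties of $F$ used any assumption on $f$. On paths with
$H_{j-1}>0$ we now have $X_{j-1}\in T$, so $|\Delta_j|\le b$ on these paths,
and $\E[H_{j-1}\Delta_j^2]\le p\alpha_{t-j}^2$.

Let $I_j$ be the indicator of $\{D_j\Delta_j>0\}$, and define $U$ by
$pU=\sum_j\E[I_jD_j\Delta_j]$. Then $U\ge u$ by~\eqref{eq:dev}, and
\[
 I_jW_j\Delta_j^2\le H_{j-1}\Delta_j^2+\theta b\,I_jD_j\Delta_j .
\]
For every $\theta\in[0,1)$, the Cauchy--Schwarz inequality therefore gives
\[
 (pU)^2\le F''(\theta)\sum_{j=1}^t\E[I_jW_j\Delta_j^2]
 \le F''(\theta)\,p\,(v+\theta bU).
\]
Since $U^2/(v+\theta bU)$ increases with $U$, we have
$F''(\theta)\ge pu^2/(v+\theta bu)$. Apply Taylor's formula with integral
remainder on $[0,r]$, and let $r\uparrow1$, to get
\[
 \log(1/p)=\frac1p\int_0^1(1-\theta)F''(\theta)\,d\theta
 \ge\int_0^1\frac{(1-\theta)u^2}{v+\theta bu}\,d\theta
 \ge\frac{u^2}{2(v+bu/3)} .
\]
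The last step is Jensen's inequality for the density $2(1-\theta)$ on $[0,1]$,
which has mean $1/3$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Both concentration theorems of~\cite{l08}, originally derived from two
different martingale inequalities, come from~\eqref{eq:dev} and the Taylor
expansion of $F$. The proofs differ essentially in how they bound
$\sum_j\E[W_j\Delta_j^2]$. For the main theorem this takes only
$|\Delta_j|\le\alpha_{t-j}$ and $\E W_j=p$, and the optimal constant in the
exponent appears without any estimate of an exponential or a logarithm.

We have treated only locally finite chains in discrete time. It would be
interesting to know whether the continuous-time inequality of~\cite{bbl} has an
equally short proof along these lines.

\end{document}
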